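\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\eps}{\epsilon}

\title{Pressure, Tension, Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that three dimensional Navier-Stokes flows in a smooth bounded domain with no-slip walls stay regular as long as the largest principal stress is bounded above. This follows from a version of the Seregin-\v{S}ver\'ak theorem on pressures bounded below which holds up to the boundary, under a scale invariant condition at the wall with no smallness.
\end{abstract}
\maketitle

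\section{Introduction}
We ask whether a viscous fluid in a closed container can become singular without being put under unbounded tension. The equations are
\begin{equation}\label{nse}
\pa_t u+u\cdot\na u-\nu\D u+\na p=0,\qquad \na\cdot u=0,
\end{equation}
in a bounded connected open set $\Omega\subset\Rr^3$ with smooth boundary, with
\begin{equation}\label{bc}
u_{|\pa\Omega}=0,\qquad u(\cdot,0)=u_0,\qquad \int_\Omega p\,dx=0.
\end{equation}
The last condition fixes the additive function of time in the pressure. We write $n$ for the outer normal, $\tau=\nu\pa_n u$ for the wall shear stress, and $f_\pm=\max(\pm f,0)$.

Let $V$ be the space of divergence-free fields in $H^1_0(\Omega)^3$, with norm $\|\na u\|_{L^2}$. Each $u_0\in V$ generates a unique strong solution on a time interval whose length is bounded below in terms of $\Omega$, $\nu$ and $\|u_0\|_V$. The velocity and pressure are smooth on $\overline\Omega$ at positive times, and a strong solution on $[0,T)$ continues past $T$ if $\|u(t)\|_V$ stays bounded \cite{cf,temam}.

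Conditions for regularity which restrict the size $|p|$ of the pressure go back to Kaniel \cite{kaniel}. Scale invariant ones are due to Berselli and Galdi \cite{bg}; see \cite{kl} for boundaries and \cite{bw} for further references. The theorem of Seregin and \v{S}ver\'ak \cite{ss} is of a different kind. It says, in particular, that in $\Rr^3$ a bound on the pressure from below prevents blow up. Thus a singularity must be preceded by arbitrarily low pressures, at which a real liquid would cavitate. Related interior conditions, which also involve the velocity, are in \cite{nn}.

The proof in \cite{ss} depends on the formula $p=R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms. A no-slip wall adds to the pressure a harmonic part which is generated by friction and is linear in $u$. To our knowledge, no one-sided condition on the pressure or on the stress has been shown to give regularity up to such a wall.

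We give conditions of this type. The Cauchy stress and its largest eigenvalue are
\begin{equation}\label{stress}
\Sigma=-pI+\nu\left(\na u+(\na u)^T\right),\qquad \sigma=\max_{|e|=1}\,e\cdot\Sigma e .
\end{equation}
According to Joseph's maximum tension criterion \cite{joseph}, a moving viscous liquid cavitates when $\sigma$ exceeds a threshold. We prove in Theorem \ref{tension} that
\begin{equation}\label{joseph}
\sup_{\Omega\times(0,T)}\sigma<\infty
\end{equation}
implies regularity up to the boundary, with no other assumption.

This is deduced from a condition on the pressure alone. For a function $f$ on $\pa\Omega$ let
\[
\|f\|_*=\sup\left\{\int_{\pa\Omega}f\phi\,dS\ :\ \phi\in C^\infty(\Rr^3),\ |\na\phi|\le1\right\}.
\]
Theorem \ref{main} states that the solution stays regular if, for some $s>\frac32$ and all $t\in(0,T)$,
\begin{equation}\label{bulk}
\|p_-(t)\|_{L^s(\Omega)}\le K_0
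\end{equation}
and
\begin{equation}\label{wall}
\|p_-(t)\|_{L^1(\pa\Omega)}+\|\pa_np(t)\|_*\le K_1 .
\end{equation}
Condition \eqref{wall} is invariant under the Navier-Stokes scaling, and $K_1$ may be arbitrarily large. As a consequence, at a blow up time either the pressure is unbounded below or the total skin friction $\int_{\pa\Omega}|\tau|\,dS$ is unbounded (Corollary \ref{friction}). We do not prove that a lower bound on $p$ is sufficient with no condition at the wall. That question remains open.

Two ideas come from \cite{ss}: testing the pressure equation with the distance to a point, and using the fact that a locally square integrable radial divergence-free field is zero. Similar weighted identities were used for steady flows in \cite{fr}, and Liouville theorems based on the sign of the pressure in the whole space are in \cite{chae}. At a wall the friction may concentrate at a point, and then the weighted identity no longer carries smallness from large scales to small ones. We show instead that every blow up limit has zero pressure. The limit then solves the viscous Burgers equation, and it vanishes. Boundary $\eps$-regularity and backward uniqueness, which are used for the $L^3$ condition at a wall \cite{seregin}, are not needed.

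\section{The pressure}
Replacing $u,p$ by $\nu^{-1}u(x,t/\nu)$, $\nu^{-2}p(x,t/\nu)$, we take $\nu=1$ in all proofs. Velocities and pressures are extended by zero outside the fluid. We write $\|\cdot\|_q$ for the norm in $L^q(\Rr^3)$, $B_r(a)$ for balls, and $B_r=B_r(0)$. In this section $(u,p)$ is a strong solution on $[0,T)$.

\begin{lemma}\label{green}
For $0<t<T$ and $\phi\in C^\infty(\Rr^3)$ we have
\begin{equation}\label{id}
\int_\Omega\left(u_iu_j\pa_i\pa_j\phi+p\D\phi\right)dx=\int_{\pa\Omega}\left(p\,\pa_n\phi-\phi\,\pa_np\right)dS
\end{equation}
and
\begin{equation}\label{idtau}
\int_{\pa\Omega}\phi\,\pa_np\,dS=\int_{\pa\Omega}\tau\cdot\na\phi\,dS .
\end{equation}
Moreover,
\begin{equation}\label{force}
\int_{\pa\Omega}p\,dS\le C_\Omega\left(\|u_0\|_2^2+\|p_-\|_1\right).
\end{equation}
\end{lemma}
\begin{proof}
The pressure solves $-\D p=\pa_i\pa_j(u_iu_j)$, and $u_iu_j$ vanishes on $\pa\Omega$ together with its gradient. Green's formula gives \eqref{id}.

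Next we multiply \eqref{nse} by $\na\phi$. The fields $u$ and $\pa_tu$ are orthogonal to gradients. Hence the time derivative drops out, and
\[
\int_\Omega\D u\cdot\na\phi\,dx=\int_{\pa\Omega}\tau\cdot\na\phi\,dS+\int_\Omega u\cdot\na\D\phi\,dx=\int_{\pa\Omega}\tau\cdot\na\phi\,dS .
\]
So the left side of \eqref{id} also equals $\int_{\pa\Omega}(p\,\pa_n\phi-\tau\cdot\na\phi)dS$, which proves \eqref{idtau}.

For \eqref{force} we use \eqref{id} with a fixed function satisfying $\phi=0$ and $\pa_n\phi=1$ on $\pa\Omega$. We have $\|u(t)\|_2\le\|u_0\|_2$, and $\|p\|_1=2\|p_-\|_1$ because $p$ has mean zero.
\end{proof}

\begin{prop}\label{morrey}
Assume \eqref{bulk} and \eqref{wall}. There is a constant $M$, depending only on $\Omega,s,K_0,K_1$ and $\|u_0\|_2$, such that
\begin{equation}\label{A}
\int_{B_r(a)}|u|^2dx\le Mr
\end{equation}
and
\begin{equation}\label{B}
\int\left(\frac{|u\times(x-a)|^2}{|x-a|^3}+\frac{|p|}{|x-a|}\right)dx\le M
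\end{equation}
hold for all $a\in\Rr^3$, $r>0$ and $0<t<T$.
\end{prop}
\begin{proof}
Let $\phi=(r^2+|x-a|^2)^{1/2}$. Then $|\na\phi|\le1$,
\[
u_iu_j\pa_i\pa_j\phi=\frac{r^2|u|^2+|u\times(x-a)|^2}{\phi^3},\qquad \frac2\phi\le\D\phi\le\frac3{|x-a|}.
\]
Since $|p|=p+2p_-$, the identity \eqref{id} yields
\[
\int\left(\frac{r^2|u|^2+|u\times(x-a)|^2}{\phi^3}+\frac{2|p|}{\phi}\right)dx
\le 6\int\frac{p_-}{|x-a|}dx+\int_{\pa\Omega}|p|\,dS+\|\pa_np\|_* .
\]
The first term on the right is bounded uniformly in $a$ by \eqref{bulk}, because the exponent conjugate to $s$ is less than $3$. The other two are bounded by \eqref{force} and \eqref{wall}. On $B_r(a)$ we have $\phi^3\le3r^3$, and \eqref{A} follows. Letting $r\to0$ and using Fatou's lemma gives \eqref{B}.
\end{proof}

Let $G$ be a bounded smooth domain and $I$ a compact time interval. We call $(u,p)$ an \emph{$M$-solution} on $G\times I$ if it is smooth on $\overline G\times I$, solves \eqref{nse} with $\nu=1$ and $u_{|\pa G}=0$, and obeys \eqref{A} and \eqref{B} for all $a\in\Rr^3$, $r>0$ and $t\in I$. Rigid motions, time translations and the scaling
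\[
(u,p)\mapsto\left(\rho u(\rho x,\rho^2t),\ \rho^2p(\rho x,\rho^2t)\right)
\]
take $M$-solutions to $M$-solutions. Constants denoted $C_M$ depend on $M$ only. In particular they do not depend on $G$.

\section{Local energy}
We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and use the cutoffs
\[
\eta(x)=\eta_{a,r}(x)=\chi^2\left(\frac{x-a}r\right),\qquad |\na\eta|\le Cr^{-1}\eta^{\frac12}.
\]
They are not required to vanish on the wall. If $v$ obeys \eqref{A} and $f\in H^1_{loc}(\Rr^3)$, then the inequalities of H\"older, Sobolev and Young give
\begin{equation}\label{drift}
\begin{aligned}
\int|v||f|^2\eta|\na\eta|\,dx&\le\frac Cr\|v\|_{L^2(B_{2r}(a))}\|\eta f\|_6^{\frac32}\|f\|_{L^2(B_{2r}(a))}^{\frac12}\\
&\le\frac14\|\na(\eta f)\|_2^2+\frac{C_M}{r^2}\int_{B_{2r}(a)}|f|^2dx .
\end{aligned}
\end{equation}
We also need a pointwise inequality, obtained by Hedberg's method \cite{hedberg}. We denote by $\mathcal M$ the Hardy-Littlewood maximal operator.

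\begin{lemma}\label{hed}
Let $f$ be Lipschitz with compact support, and let $0<r_0\le\infty$. If $\int_{B_r(a)}|f|^2dx\le m^2r$ for all $a$ and all $r<r_0$, then
\[
|f|^2\le C\left(m\,\mathcal M(|\na f|)+m^2r_0^{-2}\right).
\]
\end{lemma}
\begin{proof}
Comparing $f(x)$ with its average on $B_r(x)$ gives $|f(x)|\le Cr\mathcal M(|\na f|)(x)+Cm/r$ for $r<r_0$. We let $r$ tend to the smaller of $r_0$ and $(m/\mathcal M(|\na f|)(x))^{1/2}$.
\end{proof}

The bound \eqref{B} controls the work of the pressure directly, without estimates for the Stokes system near the wall.

\begin{lemma}\label{energy}
Let $(u,p)$ be an $M$-solution on $G\times I$ and let $\eta=\eta_{a,r}$. If $[t-\delta,t]\subset I$, then
\begin{equation}\label{back}
\|\eta u(t)\|_2^2\le\frac1\delta\int_{t-\delta}^t\|\eta u(t')\|_2^2\,dt'+\frac{C_M\delta}r .
\end{equation}
If $J\subset I$ is an interval of length at most $r^2$, then
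\begin{equation}\label{l4}
\int_J\int_{B_r(a)}\left(|\na u|^2+|u|^4\right)dx\,dt\le C_Mr .
\end{equation}
\end{lemma}
\begin{proof}
At each time, every compactly supported Lipschitz function $\zeta$ satisfies
\begin{equation}\label{hardy}
\int|p|\zeta^2dx\le\frac M{4\pi}\int|\na\zeta|^2dx .
\end{equation}
Indeed, if $p\not\equiv0$, then $h=|p|*(4\pi|x|)^{-1}$ solves $-\D h=|p|$, and $0<h\le M/4\pi$ by \eqref{B}. Testing with $\zeta^2/h$ we find
\[
\int\frac{|p|\zeta^2}h\,dx=\int\left(\frac{2\zeta\na\zeta\cdot\na h}h-\frac{\zeta^2|\na h|^2}{h^2}\right)dx\le\int|\na\zeta|^2dx,
\]
which implies \eqref{hardy}.

We multiply \eqref{nse} by $\eta^2u$. There are no boundary terms, and
\[
\frac12\frac d{dt}\|\eta u\|_2^2+\|\na(\eta u)\|_2^2=\int|u|^2|\na\eta|^2dx+\int(|u|^2+2p)\,\eta\,u\cdot\na\eta\,dx .
\]
The first term on the right is at most $C_M/r$. The cubic term is estimated by \eqref{drift} with $v=f=u$. By \eqref{hardy} and $\int_{B_{2r}(a)}|p|dx\le2Mr$, the pressure term is at most
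\[
2\left(\int|p||\eta u|^2dx\right)^{\frac12}\left(\int|p||\na\eta|^2dx\right)^{\frac12}\le\frac14\|\na(\eta u)\|_2^2+\frac{C_M}r .
\]
Therefore
\[
\frac d{dt}\|\eta u\|_2^2+\|\na(\eta u)\|_2^2\le\frac{C_M}r .
\]
This gives \eqref{back} and, in view of \eqref{A}, also $\int_J\|\na(\eta u)\|_2^2dt\le C_Mr$. Lemma \ref{hed} with $r_0=\infty$ and the maximal theorem give $\|\eta u\|_4^4\le CM\|\na(\eta u)\|_2^2$, and \eqref{l4} follows.
\end{proof}

Away from the wall we obtain strong compactness at each fixed time.

\begin{lemma}\label{compact}
Consider all $M$-solutions on $G\times[-1,0]$, for all $G\supset B_3$. They satisfy
\begin{equation}\label{pl2}
\|p\|_{L^2(B_2\times(-1,0))}+\|\pa_tu\|_{L^2(-1,0;H^{-1}(B_2))}\le C_M,
\end{equation}
and the restrictions of $u(\cdot,0)$ to $B_1$ all lie in a compact subset $\mathcal K$ of $L^2(B_1)^3$.
\end{lemma}
\begin{proof}
The function $p-R_iR_j(\mathbf 1_{B_3}u_iu_j)$ is harmonic in $B_3$, so its norm in $L^2(B_2)$ is controlled by its norm in $L^1(B_3)$. Thus
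\[
\|p\|_{L^2(B_2)}\le C\left(\|p\|_{L^1(B_3)}+\|u\|_{L^4(B_3)}^2\right).
\]
Now \eqref{pl2} follows from \eqref{B}, \eqref{l4} and $\pa_tu=\na\cdot(\na u-u\otimes u-pI)$.

Let $u_k$ be a sequence of such solutions and let $w_k=\eta_{0,1}u_k$. This sequence is bounded in
\[
L^2(-1,0;H^1_0(B_2))\cap H^1(-1,0;H^{-1}(B_2)).
\]
This space embeds compactly in $L^2(B_2\times(-1,0))$ and continuously in $C([-1,0];L^2(B_2))$, see \cite[Ch.~III]{temam}. So a subsequence converges in $L^2(B_2\times(-1,0))$ to some $w\in C([-1,0];L^2)$, and $w_k(0)\rightharpoonup w(0)$ in $L^2$. By \eqref{back},
\[
\limsup_{k\to\infty}\|w_k(0)\|_2^2\le\frac1\delta\int_{-\delta}^0\|w(t)\|_2^2\,dt+C_M\delta .
\]
The right side tends to $\|w(0)\|_2^2$ as $\delta\to0$. Hence $w_k(0)\to w(0)$ strongly.
\end{proof}

\section{Small scales}
Let $H$ be $\Rr^3$ or an open half-space. We write $G_k\to H$ if every compact subset of $H$ is contained in $G_k$ for large $k$, and every compact subset of $\Rr^3\setminus\overline H$ is disjoint from $G_k$ for large $k$.

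\begin{thm}\label{liou}
Let $(u_k,p_k)$ be $M$-solutions on $G_k\times[-T_k,0]$, where $G_k\to H$ and $T_k\to\infty$. Assume that $(p_k)_-\to0$ in $L^1_{loc}(H\times(-\infty,0])$. Then $u_k(\cdot,0)\to0$ in $L^2_{loc}(\Rr^3)$.
\end{thm}
\begin{proof}
After a rigid motion, $H=\Rr^3$ or $H=\{x_3>0\}$. It is enough to prove the conclusion along a subsequence.

\medskip\noindent\emph{Step 1. The limit.}
We cover compact subsets of $H\times(-\infty,0]$ by rescaled copies of the cylinder of Lemma \ref{compact}. From \eqref{l4}, \eqref{pl2} and the Aubin-Lions lemma we obtain a subsequence with $u_k\to v$ strongly and $p_k\rightharpoonup\pi$ weakly in $L^2_{loc}(H\times(-\infty,0])$. The pair $(v,\pi)$ solves \eqref{nse} in distributions in $H\times(-\infty,0)$, and $\pi\ge0$.

We set $v=0$ and $\pi=0$ outside $H$. The $L^4$ bound in \eqref{l4} holds up to the wall, so $u_k\to v$ in $L^2_{loc}(\Rr^3\times(-\infty,0])$. The limit $v$ is divergence-free in $\Rr^3$ and obeys \eqref{l4} in all balls. In particular it has zero trace on $\pa H$.

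Passing to a further subsequence, for almost every $t$ we have $u_k(t)\to v(t)$ in $L^2_{loc}(\Rr^3)$, the field $v(t)$ obeys \eqref{A}, and
\begin{equation}\label{Blim}
\int\left(\frac{|v\times x|^2}{|x|^3}+\frac{\pi}{|x|}\right)dx\le M,
\end{equation}
\begin{equation}\label{idlim}
\int\left(v_iv_j\pa_i\pa_j\phi+\pi\D\phi\right)dx=0\qquad\text{for all }\phi\in C_c^\infty(H).
\end{equation}
The last two statements are obtained first integrated over arbitrary time intervals, and then for almost every $t$ by differentiation, using a countable dense family of $\phi$. In Steps 2 and 3 we fix such a time $t$.

\medskip\noindent\emph{Step 2. Behavior at infinity.}
Let $v^R(x)=Rv(Rx,t)$ and $\pi^R(x)=R^2\pi(Rx,t)$. The fields $v^R$ obey \eqref{A}. The integral in \eqref{Blim} converges and is scale invariant, so for every $\delta>0$
\begin{equation}\label{tail}
\lim_{R\to\infty}\int_{|x|\ge\delta}\left(\frac{|v^R\times x|^2}{|x|^3}+\frac{\pi^R}{|x|}\right)dx=0 .
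\end{equation}
A weak limit point $w$ of $v^R$ in $L^2_{loc}(\Rr^3)$ is therefore divergence-free and of the form $w=b(x)x$. Then $x\cdot\na b+3b=0$ away from the origin, so $w$ is homogeneous of degree $-2$. Since $w\in L^2(B_1)$, it is zero. Thus $v^R\rightharpoonup0$ as $R\to\infty$.

Let $\overline{B_{3r}(a)}\subset H$ and fix $R$. The function $y\mapsto rv^R(a+ry)$ is the limit in $L^2(B_1)$ of the functions $y\mapsto Rr\,u_k(Ra+Rry,t)$. For large $k$ these belong to the compact set $\mathcal K$ of Lemma \ref{compact}, because $B_{3Rr}(Ra)\subset G_k$ and $t-R^2r^2\ge-T_k$. So $rv^R(a+r\,\cdot)\in\mathcal K$ for every $R$, and the weak convergence improves to
\begin{equation}\label{strong}
v^R\to0\quad\text{in }L^2_{loc}(H).
\end{equation}

Let $S=\{1\le|x|\le2\}$. We claim that
\begin{equation}\label{err}
E(R):=\int_S\left(|v^R_3||v^R|+\left(|x_3|+R^{-1}\right)|v^R|^2+\pi^R\right)dx\to0 .
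\end{equation}
The term with $\pi^R$ tends to zero by \eqref{tail}. On $S\cap\{|x_3|\ge\eps\}$ the velocity terms tend to zero by \eqref{strong}. On $S\cap\{|x_3|<\eps\}$ we have $|v_3^R|\le|v^R\times x|+\eps|v^R|$. So \eqref{tail} and \eqref{A} give $\limsup_{R\to\infty} E(R)\le4M\eps$, and $\eps>0$ is arbitrary.

\medskip\noindent\emph{Step 3. The pressure vanishes.}
Let $0\le\zeta\in C_c^\infty(\Rr)$, with support in $(0,\infty)$ if $H$ is the half-space, and let
\[
\xi(z)=\int_{-\infty}^z(z-z')\zeta(z')\,dz' .
\]
Then $\xi''=\zeta$, $|\xi'|\le C_\zeta$ and $|\xi(z)|\le C_\zeta(1+|z|)$. The function $\phi=\xi(x_3)\chi(x/R)$ belongs to $C_c^\infty(H)$, and we use it in \eqref{idlim}. The terms in which $\chi$ is differentiated are supported in $RS$. For $R\ge1$ we obtain
\[
\int\zeta(x_3)\chi\left(\frac xR\right)\left(v_3^2+\pi\right)dx\le C_\zeta\int_{RS}\left(\frac{|v_3||v|+\pi}R+\frac{1+|x_3|}{R^2}|v|^2\right)dx=C_\zeta E(R).
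\]
The integrand on the left is nonnegative. By \eqref{err}, $v_3=0$ and $\pi=0$.

\medskip\noindent\emph{Step 4. The velocity vanishes.}
We now know that $\pa_tv=\na\cdot(\na v-v\otimes v)$ in $H\times(-\infty,0)$. By \eqref{l4}, the tensor $\na v-v\otimes v$ is locally square integrable up to $\pa H$. Let $\lambda>0$, $f=(|v|-\lambda)_+$ and $\eta=\eta_{0,R}$. The map $v\mapsto(|v|-\lambda)_+v/|v|$ is Lipschitz, vanishes near zero, and is the gradient of $\frac12(|v|-\lambda)_+^2$. Hence $\eta^2fv/|v|$ is locally square integrable in time with values in $H_0^1(H\cap B_{2R})$. It is an admissible test function, and the chain rule in time is justified by mollification. Because $|\na v|\ge|\na|v||$,
\[
\na v:\na\left(\eta^2f\frac v{|v|}\right)\ge\na f\cdot\na(\eta^2f)=|\na(\eta f)|^2-f^2|\na\eta|^2 .
\]
It follows that
\[
\frac12\frac d{dt}\|\eta f\|_2^2+\|\na(\eta f)\|_2^2\le\int f^2|\na\eta|^2dx+\int f^2\eta\,v\cdot\na\eta\,dx .
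\]
By \eqref{drift}, $\frac d{dt}\|\eta f\|_2^2\le C_MR^{-2}\int_{B_{2R}}f^2dx$. We integrate this from $t'$ to $t\in(-R^2,0)$ and average over $t'\in(-2R^2,-R^2)$. Using $f^2\le\lambda^{-2}|v|^4$ and \eqref{l4}, we get for almost every such $t$
\[
\int_{B_R}f^2(x,t)\,dx\le\frac{C_M}{\lambda^2R^2}\int_{-2R^2}^0\int_{B_{2R}}|v|^4dx\,dt'\le\frac{C_M}{\lambda^2R}.
\]
Letting $R\to\infty$ gives $|v|\le\lambda$. As $\lambda$ is arbitrary, $v=0$.

Thus $u_k\to0$ in $L^2_{loc}(\Rr^3\times(-\infty,0])$. From \eqref{back} we have $\limsup_k\|\eta_{0,R}u_k(0)\|_2^2\le C_M\delta/R$ for all $R,\delta>0$, and we let $\delta\to0$.
\end{proof}

\begin{cor}\label{small}
Let $\Omega$, $M$, $s>\frac32$, $K_0$, $t_0>0$ and $\eps>0$ be given. There exists $r_0>0$ such that every $M$-solution on $\Omega\times[t-t_0,t]$ which satisfies \eqref{bulk} on this interval obeys
\begin{equation}\label{eps}
\int_{B_r(a)}|u(x,t)|^2dx\le\eps^2r\qquad\text{for all }a\in\Rr^3,\ 0<r<r_0 .
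\end{equation}
\end{cor}
\begin{proof}
Otherwise there are such solutions $(u^k,p^k)$, times $t_k$, points $a_k$ and radii $r_k\to0$ for which \eqref{eps} fails. Let
\[
u_k(x,t)=r_ku^k(a_k+r_kx,t_k+r_k^2t),\qquad p_k(x,t)=r_k^2p^k(a_k+r_kx,t_k+r_k^2t).
\]
These are $M$-solutions on $G_k\times[-t_0r_k^{-2},0]$, where $G_k=r_k^{-1}(\Omega-a_k)$, and $\int_{B_1}|u_k(x,0)|^2dx>\eps^2$. In particular $G_k$ meets $B_1$. Since $\pa\Omega$ is smooth, a subsequence of $G_k$ converges to $\Rr^3$ or to a half-space. Also $\|(p_k)_-(t)\|_s\le r_k^{2-3/s}K_0\to0$ uniformly in $t$. This contradicts Theorem \ref{liou}.
\end{proof}

\section{Conditional regularity}
\begin{thm}\label{main}
Let $(u,p)$ be a strong solution of \eqref{nse}, \eqref{bc} on $[0,T)$, $T<\infty$, with $u_0\in V$. Assume that \eqref{bulk} and \eqref{wall} hold for $0<t<T$, with some $s>\frac32$. Then
\begin{equation}\label{bound}
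\sup_{0\le t<T}\|u(t)\|_V\le C(\Omega,\nu,s,K_0,K_1,\|u_0\|_V),
\end{equation}
and $u$ continues as a strong solution past $T$.
\end{thm}
\begin{proof}
By local existence and uniqueness there is $t_0>0$ such that $\|u(t)\|_V$ is bounded for $t\le2t_0$. Both $t_0$ and the bound depend only on $\Omega$ and $\|u_0\|_V$. We may assume $T>2t_0$. Let $\eps>0$, to be chosen in terms of $\Omega$. By Proposition \ref{morrey} and Corollary \ref{small}, \eqref{eps} holds for all $t\in[2t_0,T)$, with one radius $r_0$.

Fix such a time and set $N^2=\int_\Omega|u|^2|\na u|^2dx$. Lemma \ref{hed} and the maximal theorem in $L^3$ give
\[
N^2\le C\eps\|\na u\|_3^3+C\eps^2r_0^{-2}\|\na u\|_2^2 .
\]
Because $u$ vanishes on the wall,
\[
\|\na u\|_3^3=-\int_\Omega u_i\,\pa_j\left(|\na u|\pa_ju_i\right)dx\le CN\|u\|_{H^2(\Omega)}.
\]
Let $A$ be the Stokes operator. We have $\|u\|_{H^2(\Omega)}\le C_\Omega\|Au\|_2$, see \cite{cf}. The last two displays imply $N\le C_\Omega\eps(\|Au\|_2+r_0^{-1}\|\na u\|_2)$. We choose $\eps$ so that
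\[
N\le\tfrac12\|Au\|_2+r_0^{-1}\|\na u\|_2 .
\]
Taking the scalar product of \eqref{nse} with $Au$, we find
\[
\frac12\frac d{dt}\|\na u\|_2^2+\|Au\|_2^2\le N\|Au\|_2\le\|Au\|_2^2+\frac1{2r_0^2}\|\na u\|_2^2 .
\]
We integrate and use the energy inequality $2\int_0^T\|\na u\|_2^2dt\le\|u_0\|_2^2$. The result is
\[
\|u(t)\|_V^2\le\|u(2t_0)\|_V^2+\frac{\|u_0\|_2^2}{2r_0^2},\qquad 2t_0\le t<T,
\]
which proves \eqref{bound}.
\end{proof}

\begin{rem}
The bound \eqref{bound} does not depend on $T$. It is not explicit, because $r_0$ comes from compactness. For continuation past $T$ it suffices to have the hypotheses on some interval $(T_0,T)$.
\end{rem}

\subsection{Friction at the wall}
\begin{cor}\label{friction}
Let $(u,p)$ be a strong solution on $[0,T)$, $T<\infty$, with $p$ bounded below on $\Omega\times(0,T)$. Then $u$ continues past $T$ if any one of
\[
\int_{\pa\Omega}|\tau|\,dS,\qquad\int_{\pa\Omega}(\pa_np)_+\,dS,\qquad\int_{\pa\Omega}(\pa_np)_-\,dS
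\]
is bounded on $(0,T)$.
\end{cor}
\begin{proof}
The lower bound on $p$ holds on $\pa\Omega$ by continuity, so we only need to bound $\|\pa_np\|_*$. By \eqref{idtau},
\begin{equation}\label{startau}
\|\pa_np\|_*\le\int_{\pa\Omega}|\tau|\,dS .
\end{equation}
The same identity with $\phi=1$ shows that $\pa_np$ has mean zero. Subtracting a constant from $\phi$, we obtain
\[
\|\pa_np\|_*\le\operatorname{diam}(\Omega)\|\pa_np\|_{L^1(\pa\Omega)}=2\operatorname{diam}(\Omega)\|(\pa_np)_\pm\|_{L^1(\pa\Omega)} .
\]
In each case Theorem \ref{main} applies.
\end{proof}

\begin{rem}
By \eqref{idtau}, friction drops out of \eqref{id} when $\phi$ is constant on the wall. A smooth convex function on a closed half-space which is constant on its boundary depends only on the normal coordinate, and so gives no information on the tangential velocity. This is why our proof needs the second term in \eqref{wall}.
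\end{rem}

\subsection{Maximum tension}
A bound on the tension controls the friction automatically.

\begin{thm}\label{tension}
Let $(u,p)$ be a strong solution of \eqref{nse}, \eqref{bc} on $[0,T)$, $T<\infty$, and let $\sigma$ be the largest principal stress \eqref{stress}. Assume that for some $s>\frac32$
\begin{equation}\label{sig}
\sup_{0<t<T}\|\sigma_+(t)\|_{L^s(\Omega)}<\infty,\qquad\sup_{0<t<T}\|\sigma_+(t)\|_{L^1(\pa\Omega)}<\infty .
\end{equation}
Then $\|u(t)\|_V$ is bounded on $[0,T)$, and $u$ continues as a strong solution past $T$. In particular this is true if \eqref{joseph} holds.
\end{thm}
\begin{proof}
The trace of $\Sigma$ is $-3p$, so $p_-\le\sigma_+$ on $\overline\Omega$. This gives \eqref{bulk} and bounds the first term in \eqref{wall}.

On the wall the tangential derivatives of $u$ vanish, and $\tau\cdot n=0$ by incompressibility. Thus $\Sigma=-pI+\tau\otimes n+n\otimes\tau$ there, with eigenvalues $-p$ and $-p\pm|\tau|$. Consequently
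\[
|\tau|=\sigma+p\qquad\text{on }\pa\Omega .
\]
From \eqref{startau} and \eqref{force} we deduce
\[
\|\pa_np\|_*\le\|\sigma_+\|_{L^1(\pa\Omega)}+C_\Omega\left(\|u_0\|_2^2+\|\sigma_+\|_{L^1(\Omega)}\right).
\]
The right side is bounded on $(0,T)$ by \eqref{sig}. So \eqref{wall} holds, and Theorem \ref{main} applies.
\end{proof}

\end{document}
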